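\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\cd}{{\cdot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\numberwithin{equation}{section}

\begin{document}

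\title[Normal Sylow subgroups and principal blocks]{A short proof of the normal version of Brauer's height zero conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moret\'o and Schaeffer Fry showed that the normality of a Sylow $p$-subgroup is detected by the character degrees in the principal blocks for the primes other than $p$. We give a short proof of their theorem. It rests on the fact that the characteristic function of a $q$-section is a combination of characters in the principal $q$-block. Together with the Fein--Kantor--Schacher theorem, this reduces the problem to simple groups in a few lines, and it also supplies most of the characters needed for those groups.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of It\^o and Michler \cite{mich}, the primes that divide no irreducible character degree of a finite group $G$ are those whose Sylow subgroups are both normal and abelian. Each of these two properties can be recognized on its own from principal blocks. Let $B_q(G)$ be the principal $q$-block of $G$. The degrees in $B_p(G)$ decide whether a Sylow $p$-subgroup is abelian; this is the case of Brauer's height zero conjecture settled by Malle and Navarro \cite{mn}. Moret\'o and Schaeffer Fry \cite[Thm.~A]{msf} discovered that the remaining principal blocks decide whether it is normal. The purpose of this note is to give a short proof of their result.

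\begin{thml}\label{thmA}
Suppose that $P$ is a Sylow $p$-subgroup of a finite group $G$. The following are equivalent.
\begin{enumerate}
\item $P\trianglelefteq G$.
\item For all prime divisors $q\neq p$ of $|G|$, the characters in $\Irr(B_q(G))$ have $p'$-degree.
\end{enumerate}
\end{thml}

We also recover \cite[Cor.~B]{msf}, without the appeal to \cite{mn} that is made there.

\begin{corl}\label{corB}
A Sylow $p$-subgroup of a finite group $G$ is normal and abelian if and only if the characters in $\Irr(B_q(G))$ have $p'$-degree for all prime divisors $q$ of $|G|$.
\end{corl}

As far as we know, the only earlier proof of Theorem~\ref{thmA} is the one in \cite{msf}. It passes through a theorem on a fixed pair of primes \cite[Thm.~C]{msf}, which we neither use nor reprove. That route requires a long study of unipotent blocks and semisimple characters for every pair of non-defining primes, further results on almost simple groups, and a reduction through the generalized Fitting subgroup.

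We work with all primes $q$ at once. Induction then leaves only two configurations: $G$ is simple, or $G=NP$ with $N$ a normal $p'$-subgroup and $|P|=p$. In the second, $P$ fixes every character in every principal block of $N$. The main point of this note is that this forces $P$ to act trivially, for a simple reason. The principal $q$-block separates the conjugacy classes of $q$-elements, so every element of prime power order of $N$ is conjugate into $\bC_N(P)$. A theorem of Fein, Kantor and Schacher \cite{fks} then gives $\bC_N(P)=N$. Thus no automorphism group of a simple group has to be examined. For a simple group, we need only one prime $q$ and one character, and we are free to choose both.

The proof depends on the classification of finite simple groups. Besides textbook results and the Atlas \cite{atl}, we quote \cite{fks} and the It\^o--Michler theorem. The latter is used only for groups of Lie type in characteristic different from $p$, in the same way as in \cite[Lem.~2.3]{msf}.

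Several ingredients have precedents. Lemma~\ref{section} is a classical consequence of Brauer's block orthogonality. Theorem~\ref{coprime} also follows from \cite[Thm.~5.3]{msf}, which rests on the height zero theorem for two primes and had been obtained by Navarro \cite{nav04} under the Alperin--McKay conjecture. Our proof adapts the familiar argument that a coprime automorphism fixing all irreducible characters is trivial. For alternating groups, more than we need is known by work of Giannelli, Malle and Vallejo \cite{gmv} and of Giannelli and Meini (see \cite[Thm.~2.2]{msf}). The principal blocks containing the Steinberg character were studied by Hiss \cite{hiss} and determined by Brough, Liu and Paolini \cite{blp}. We prove the special cases that we use directly.

Section~2 deals with simple groups and Section~3 with coprime action. Theorem~\ref{thmA} and Corollary~\ref{corB} are proved in Section~4, and Section~5 comments on possible refinements.

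\section{Simple groups}

All groups are finite, and our notation for blocks is that of \cite{nav}. If $q\nmid|G|$, then $\Irr(B_q(G))=\{1_G\}$. For $N\trianglelefteq G$, we use two standard facts (see \cite[Chap.~9]{nav}, in particular Theorems 9.2 and 9.4).
\begin{itemize}
\item[(B1)] $\Irr(B_q(G/N))\subseteq\Irr(B_q(G))$.
\item[(B2)] $\Irr(B_q(N))$ is the set of irreducible constituents of the restrictions $\chi_N$, where $\chi$ runs over $\Irr(B_q(G))$.
\end{itemize}

The \emph{$q$-section} of a $q$-element $x\in G$ is the set of elements of $G$ whose $q$-part is conjugate to $x$. Block orthogonality \cite[Cor.~5.11]{nav} states that
\begin{equation}\label{orth}
\sum_{\chi\in\Irr(B)}\overline{\chi(g)}\chi(h)=0
\end{equation}
whenever $B$ is a $q$-block and $g,h$ lie in different $q$-sections.

\begin{lem}\label{section}
The characteristic function $\delta$ of a $q$-section $X$ of $G$ is a linear combination of characters in $\Irr(B_q(G))$. In particular, if $\chi\in\Irr(G)$ and $\sum_{g\in X}\chi(g)\neq0$, then $\chi\in\Irr(B_q(G))$.
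\end{lem}

\begin{proof}
Write $B=B_q(G)$. For $h\in G$, we have
\[
\sum_{\chi\in\Irr(B)}[\delta,\chi]\chi(h)=\frac1{|G|}\sum_{g\in X}\ \sum_{\chi\in\Irr(B)}\overline{\chi(g)}\chi(h).
\]
If $h\notin X$, this is $0$ by \eqref{orth}. If $h\in X$, then \eqref{orth} allows us to let $g$ run over all of $G$, and we obtain $\sum_{\chi\in\Irr(B)}[1_G,\chi]\chi(h)=1$. Hence $\delta=\sum_{\chi\in\Irr(B)}[\delta,\chi]\chi$. The second assertion follows, because its hypothesis says that $[\delta,\chi]\ne0$.
\end{proof}

\begin{cor}\label{selfcent}
Assume that no nontrivial $q$-regular element of $G$ has centralizer of order divisible by $|G|_q$. Then every $\chi\in\Irr(G)$ of $q'$-degree lies in $B_q(G)$.
\end{cor}

\begin{proof}
The $q$-section $X$ of $1$ consists of $1$ and of conjugacy classes of size divisible by $q$. So $\sum_{g\in X}\chi(g)\equiv\chi(1)\not\equiv0$ modulo $q$ in the ring of algebraic integers, and Lemma~\ref{section} applies.
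\end{proof}

The rest of this section proves the following.

\begin{thm}\label{simple}
If $S$ is a nonabelian simple group and $p$ is a prime divisor of $|S|$, then there are a prime $q\neq p$ and a character $\chi\in\Irr(B_q(S))$ such that $p\mid\chi(1)$.
\end{thm}

\subsection{Sporadic and alternating groups}

\begin{pro}
Theorem~\ref{simple} holds for the sporadic groups and the Tits group.
\end{pro}

\begin{proof}
Table~\ref{spor} lists, for each of these groups $S$, some irreducible character degrees from \cite{atl}. Each degree is paired with a prime $q$ that does not divide it. The centralizer orders in \cite{atl} show that every listed $q$ satisfies the hypothesis of Corollary~\ref{selfcent}. (For odd $q$, the Sylow $q$-subgroup is self-centralizing of order $q$, except in the entries $(Fi_{24}',3)$ and $(B,5)$.) So each listed character lies in the corresponding block $B_q(S)$. Every prime divisor $p$ of $|S|$ divides one of the degrees listed for $S$, and the prime $q$ paired with that degree is then different from $p$.
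\end{proof}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{|l|r|l|r|l|}
\hline
$S$ & $q$ & $\chi(1)$ & $q$ & $\chi(1)$\\
\hline
$M_{11}$ & 5 & $44=2^2\cd11$ & 2 & $45=3^2\cd5$\\
$M_{12}$ & 11 & $120=2^3\cd3\cd5$ & 2 & $11$\\
$M_{22}$ & 11 & $210=2\cd3\cd5\cd7$ & 2 & $55=5\cd11$\\
$M_{23},M_{24}$ & 23 & $770=2\cd5\cd7\cd11$ & 2 & $1035=3^2\cd5\cd23$\\
$J_1$ & 7 & $120=2^3\cd3\cd5$ & 2 & $77=7\cd11$, \ $133=7\cd19$\\
$J_2$ & 7 & $90=2\cd3^2\cd5$ & 2 & $21=3\cd7$\\
$J_3$ & 17 & $1140=2^2\cd3\cd5\cd19$ & 2 & $85=5\cd17$\\
$J_4$ & 43 & $1776888=2^3\cd3^2\cd23\cd29\cd37$ & 2 & $35411145=3\cd5\cd7\cd11\cd23\cd31\cd43$\\
$HS$ & 11 & $2520=2^3\cd3^2\cd5\cd7$ & 2 & $77=7\cd11$\\
$McL$ & 11 & $1750=2\cd5^3\cd7$ & 2 & $231=3\cd7\cd11$\\
$Suz$ & 11 & $780=2^2\cd3\cd5\cd13$ & 2 & $1001=7\cd11\cd13$\\
$Co_1$ & 23 & $27300=2^2\cd3\cd5^2\cd7\cd13$ & 2 & $1771=7\cd11\cd23$\\
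$Co_2$ & 11 & $23000=2^3\cd5^3\cd23$ & 2 & $10395=3^3\cd5\cd7\cd11$\\
$Co_3$ & 23 & $5544=2^3\cd3^2\cd7\cd11$ & 2 & $4025=5^2\cd7\cd23$\\
$He$ & 17 & $1920=2^7\cd3\cd5$ & 2 & $7497=3^2\cd7^2\cd17$\\
$Ru$ & 29 & $3276=2^2\cd3^2\cd7\cd13$ & 2 & $27405=3^3\cd5\cd7\cd29$\\
$O'N$ & 31 & $52668=2^2\cd3^2\cd7\cd11\cd19$ & 2 & $32395=5\cd11\cd19\cd31$\\
$Ly$ & 31 & $381766=2\cd7\cd11\cd37\cd67$ & 2 & $1152735=3\cd5\cd31\cd37\cd67$\\
$HN$ & 19 & $8910=2\cd3^4\cd5\cd11$ & 2 & $133=7\cd19$\\
$Th$ & 19 & $248=2^3\cd31$ & 2 & $4123=7\cd19\cd31$, \ $85995=3^3\cd5\cd7^2\cd13$\\
$Fi_{22}$ & 13 & $3080=2^3\cd5\cd7\cd11$ & 2 & $429=3\cd11\cd13$\\
$Fi_{23}$ & 17 & $3588=2^2\cd3\cd13\cd23$ & 2 & $752675=5^2\cd7\cd11\cd17\cd23$\\
$Fi_{24}'$ & 3 & $249458=2\cd11\cd17\cd23\cd29$ & 2 & $8671=13\cd23\cd29$, \ $57477=3\cd7^2\cd17\cd23$,\\
 & & & & $1603525=5^2\cd7^3\cd11\cd17$\\
$B$ & 31 & $9458750=2\cd5^4\cd7\cd23\cd47$ & 5 & $9287037474=2\cd3\cd11\cd13\cd17\cd19\cd23\cd31\cd47$\\
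$M$ & 71 & $3879214937598$ & 2 & $125510727015275$\\
 & & $\ =2\cd3\cd7\cd11\cd13^2\cd19\cd23\cd41\cd47\cd59$ & & $\ =5^2\cd7^4\cd17\cd29\cd31\cd41\cd47\cd71$\\
${}^2F_4(2)'$ & 13 & $300=2^2\cd3\cd5^2$ & 2 & $325=5^2\cd13$\\
\hline
\end{tabular}
\medskip
\caption{Characters in $B_q(S)$ for the sporadic groups and the Tits group}\label{spor}
\end{table}

\begin{pro}
Theorem~\ref{simple} holds for $S=\AAA_n$, $n\geq5$.
\end{pro}

\begin{proof}
Choose a partition $\lambda$ of $n$ and a prime $q$ as follows. The degree of $\chi^\lambda\in\Irr(\SSS_n)$ is given by the hook formula.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{case} & \lambda & \chi^\lambda(1) & q\\
\hline
p\nmid n & (n-p+1,1^{p-1}) & \binom{n-1}{p-1} & q\mid n\\
p\mid n,\text{ with $p$ odd or }4\mid n & (n-2,2) & n(n-3)/2 & q\mid n-1\\
p=2,\ n\equiv2 \pmod 4 & (n-2,1^2) & (n-1)(n-2)/2 & q\mid n/2
\end{array}
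\]
In each case $q\neq p$ and $p\mid\chi^\lambda(1)$. (In the first case, $p$ divides one of $n-1,\dots,n-p+1$.)

By the Brauer--Robinson theorem \cite[6.1.21]{jk}, $\chi^\lambda$ lies in $B_q(\SSS_n)$ if $\lambda$ and $(n)$ have the same $q$-core. Removing a rim hook of length divisible by $q$ does not change the $q$-core. In the first and third cases, $\lambda$ and $(n)$ are both hooks of length $n$. In the second, both become $(1)$ when a rim hook of length $n-1$ is removed. Hence $\chi^\lambda\in\Irr(B_q(\SSS_n))$.

Let $\chi$ be an irreducible constituent of the restriction of $\chi^\lambda$ to $\AAA_n$. By (B2), it lies in $B_q(\AAA_n)$. Its degree is $\chi^\lambda(1)$, unless $\lambda$ is self-conjugate, in which case it is $\chi^\lambda(1)/2$. For $p=2$ the chosen $\lambda$ is not self-conjugate, so $p\mid\chi(1)$ in all cases.
\end{proof}

\subsection{Groups of Lie type}

By the classification, each remaining simple group has the form $S=H/\bZ(H)$, where $H$ is a perfect group of Lie type of simply connected type, in characteristic $r_0$, say. (Recall that $B_2(2)'\cong\AAA_6$, $G_2(2)'\cong{}^2A_2(3)$ and ${}^2G_2(3)'\cong A_1(8)$.) Let $r$ be the field parameter of $S$. For the Suzuki and Ree groups, we take $r$ to be the relevant odd power of $2$ or $3$.

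Let $I$ be the set of simple reflections of the $BN$-pair of $S$, and let $P_J$, for $J\subseteq I$, be the standard parabolic subgroups. The Steinberg character
\begin{equation}\label{curtis}
\St=\sum_{J\subseteq I}(-1)^{|J|}(1_{P_J})^S
\end{equation}
is irreducible of degree $|S|_{r_0}$ \cite[Chap.~6]{car}. By a theorem of Dagger and Humphreys, every other irreducible character of $S$ lies in $B_{r_0}(S)$ \cite[Thm.~6.18]{ce}.

\begin{lem}\label{anis}
For some prime $q\neq r_0$, there is a $q$-element of $S$ that lies in no proper parabolic subgroup.
\end{lem}

\begin{proof}
If $S=\PSL_2(r)$, let $d=(2,r-1)$. The proper parabolic subgroups have order $r(r-1)/d$, which is coprime to the divisor $(r+1)/d>1$ of $|S|$. So we may take any element of prime order dividing $(r+1)/d$.

For the other groups, define integers $e>f$ as follows.
\[
\begin{array}{c|cccc}
 & A_n & {}^2A_n\ (n\text{ even}) & {}^2A_n\ (n\text{ odd}),\ B_n,\ C_n,\ {}^2D_n & D_n\\
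\hline
e & n+1 & 2n+2 & 2n & 2n-2\\
f & n & 2n-2 & 2n-2 & 2n-4
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
 & {}^2B_2 & {}^2G_2 & G_2 & {}^3D_4 & {}^2F_4 & F_4 & E_6 & {}^2E_6 & E_7 & E_8\\
\hline
e & 4&6&6&12&12&12&12&18&18&30\\
f & 1&1&2&6&4&6&8&10&12&18
\end{array}
\]
Here $n\ge2$, and $n\geq4$ in types $D_n$ and ${}^2D_n$, so $e\geq3$. The order formulas \cite[Sec.~2.9]{car} show that the cyclotomic value $\Phi_e(r)$ divides $|H|$, and that every prime divisor of $|\bZ(H)|$ divides $r^2-1$. Applied to the Levi subgroups, they show that every prime other than $r_0$ that divides the order of a proper parabolic subgroup divides $r^i-1$ for some $1\le i\leq f$.

If $(r,e)\neq(2,6)$, then by Zsigmondy's theorem \cite{zs} there is a prime $q$ modulo which $r$ has multiplicative order $e$. This prime divides $|S|$ but not the order of any proper parabolic subgroup, and we take an element of order $q$.

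If $(r,e)=(2,6)$, then $S$ is one of $\SU_4(2)$, $\Sp_6(2)$, $\SL_6(2)$ and $\Omega_8^+(2)$. Each of these contains $\SU_4(2)\cong\Omega_6^-(2)$, and hence an element of order $9$. A proper parabolic subgroup of $S$ is an extension of a $2$-group by a direct product of groups taken from $\CCC_3$, $\SL_2(4)$, $\Sp_4(2)$ and $\GL_k(2)$ with $k\leq5$. All these factors embed in $\GL_5(2)$, which has no element of order $9$ because $2$ has order $6$ modulo $9$. So an element of order $9$ is as required.
\end{proof}

\begin{pro}
Theorem~\ref{simple} holds for the simple groups of Lie type.
\end{pro}

\begin{proof}
Suppose that $p\neq r_0$. Since $S$ has no normal Sylow $p$-subgroup, the It\^o--Michler theorem gives $\chi\in\Irr(S)$ with $p\mid\chi(1)$. Then $\chi\neq\St$, so $\chi$ lies in $B_{r_0}(S)$.

Now suppose that $p=r_0$. Let $x$ be a $q$-element as in Lemma~\ref{anis}, and let $X$ be its $q$-section. Each $g\in X$ has a power conjugate to $x$, so $g$ lies in no proper parabolic subgroup. Only the term $J=I$ of \eqref{curtis} is nonzero at $g$, and therefore $\St$ takes the constant value $(-1)^{|I|}$ on $X$. By Lemma~\ref{section}, $\St$ lies in $B_q(S)$, and its degree is divisible by $p$.
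\end{proof}

This completes the proof of Theorem~\ref{simple}.

\section{Coprime action}

We need the following form of the theorem on fixed-point-free elements of prime power order in transitive groups.

\begin{thm}[Fein--Kantor--Schacher {\cite[Thm.~1]{fks}}]\label{FKS}
If $C$ is a proper subgroup of a finite group $N$, then some element of $N$ of prime power order lies in no conjugate of $C$.
\end{thm}

\begin{thm}\label{coprime}
Let a $p$-group $P$ act by automorphisms on a $p'$-group $N$. If $P$ fixes every character in $\Irr(B_q(N))$ for every prime divisor $q$ of $|N|$, then $P$ acts trivially on $N$.
\end{thm}

\begin{proof}
Let $1\ne x\in N$ be a $q$-element for some prime $q$, and let $\delta$ be the characteristic function of its $q$-section in $N$. By Lemma~\ref{section}, $\delta$ is $P$-invariant. Thus $\delta(x^a)=\delta(x)=1$ for all $a\in P$. As $x^a$ is a $q$-element, this means that it is $N$-conjugate to $x$. So $P$ permutes the conjugacy class $x^N$. The size of this class is prime to $p$, and hence $P$ fixes one of its elements.

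We have shown that every element of $N$ of prime power order is conjugate into $\bC_N(P)$. By Theorem~\ref{FKS}, $\bC_N(P)=N$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (1), and let $\chi\in\Irr(B_q(G))$ with $q\neq p$. Since $\Irr(B_q(P))=\{1_P\}$, it follows from (B2) that $P\leq\ker\chi$. So $\chi(1)$ divides $|G:P|$, and (2) holds.

Now assume (2). We prove (1) by induction on $|G|$, and we may suppose that $G>1$. Condition (2) passes to quotients by (B1). It passes to normal subgroups by (B2), because the degree of an irreducible constituent of $\chi_N$ divides $\chi(1)$ for $N\trianglelefteq G$. If $\bO_p(G)>1$, then $P/\bO_p(G)$ is normal in $G/\bO_p(G)$ by induction, and we are done. So suppose that $\bO_p(G)=1$.

Let $N$ be a maximal normal subgroup of $G$. By induction, $N$ has a normal Sylow $p$-subgroup. This lies in $\bO_p(G)$, so $N$ is a $p'$-group. The simple group $G/N$ satisfies (2), so by Theorem~\ref{simple} it is a $p'$-group or has order $p$. In the first case $P=1$.

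In the second case, $G=NP$ and $|P|=p$. Let $q$ be a prime divisor of $|N|$ and let $\theta\in\Irr(B_q(N))$. By (B2), $\theta$ lies under some $\chi\in\Irr(B_q(G))$. By Clifford's theorem, the length of the $P$-orbit of $\theta$ divides $\chi(1)$, which is prime to $p$. Hence $P$ fixes $\theta$. Theorem~\ref{coprime} now shows that $P$ centralizes $N$, and so $P\trianglelefteq G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Let $P\in\Syl_p(G)$. If $P$ is normal and abelian, then every irreducible character degree of $G$ divides $|G:P|$ by It\^o's theorem \cite[Thm.~6.15]{isa}. Conversely, the condition on degrees gives $P\trianglelefteq G$ by Theorem~\ref{thmA}. Since $P$ has only one $p$-block, (B2) shows that each $\theta\in\Irr(P)$ lies under a character in $B_p(G)$. Thus $\theta$ has $p'$-degree, and so it is linear. Hence $P$ is abelian.
\end{proof}

\section{Further directions}

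It is conjectured in \cite[Conj.~6.1]{msf} that Theorem~\ref{thmA} remains true if only the characters of height zero in each $B_q(G)$ are considered. The characters in Table~\ref{spor} have height zero, and so does the Steinberg character for $q\neq r_0$. However, the characteristic function of a section generally involves characters of positive height, so our proof of Theorem~\ref{coprime} does not carry over. It would be interesting to have an equally direct argument for a coprime automorphism that fixes only the height zero characters of the principal blocks.

\begin{thebibliography}{99}

\bibitem{blp} J. Brough, Y. Liu and A. Paolini, The block graph of a finite group, arXiv:1705.08685.

\bibitem{ce} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge University Press, 2004.

\bibitem{car} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

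\bibitem{atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{fks} B. Fein, W. M. Kantor and M. Schacher, Relative Brauer groups II, \emph{J. Reine Angew. Math.} \textbf{328} (1981), 39--57.

\bibitem{gmv} E. Giannelli, G. Malle and C. Vallejo, Even degree characters in principal blocks, \emph{J. Pure Appl. Algebra} \textbf{223} (2019), 900--907.

\bibitem{hiss} G. Hiss, Principal blocks and the Steinberg character, \emph{Algebra Colloq.} \textbf{17} (2010), 361--364.

\bibitem{isa} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{jk} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{mn} G. Malle and G. Navarro, Brauer's height zero conjecture for principal blocks, \emph{J. Reine Angew. Math.} \textbf{778} (2021), 119--125.

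\bibitem{mich} G. O. Michler, Brauer's conjectures and the classification of finite simple groups, in \emph{Representation Theory II (Ottawa, 1984)}, Lecture Notes in Math. 1178, Springer, 1986, 129--142.

\bibitem{msf} A. Moret\'o and A. A. Schaeffer Fry, A normal version of Brauer's height zero conjecture, arXiv:2406.06428.

\bibitem{nav} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem{nav04} G. Navarro, Actions and characters in blocks, \emph{J. Algebra} \textbf{275} (2004), 471--480.

\bibitem{zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
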